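\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\rsc}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\sadj}{\diamond}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Scalar Products in Infinitely Many Power Sums\\
and the Differential Transcendence\\ of Unlabeled Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gessel on scalar products of symmetric functions, labeled
$k$-regular graphs have a D-finite generating function for every~$k$. We
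prove that for every $k\ge3$, the generating function of \emph{unlabeled}
$k$-regular graphs satisfies no algebraic differential equation, even with
convergent power series as coefficients. The same holds for connected graphs,
and for any finite set of allowed degrees with maximum at least~3. The main
step is an extension of Gessel's theorem to infinitely many power sums: a
large class of scalar products from P\'olya theory are D-finite over the field
of Gevrey series of order~$s$, for every $s>0$. We also determine exactly when
the scalar product of the plethystic exponentials of two cycle index
polynomials is D-finite. Further applications concern matrices with given line
sums, the constituents of the plethysm $h_n[h_k]$, and conjugacy classes of
subgroups of free groups.
\end{abstract}

\section*{Introduction}

Generating functions are commonly ranked by the differential equations they
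satisfy. A series is D-finite if it satisfies a linear one with polynomial
coefficients; equivalently, its coefficients are P-recursive, that is, they
obey a linear recurrence with polynomial coefficients. It is differentially
algebraic if it satisfies a possibly non-linear polynomial differential
equation, and differentially transcendental if it does not. Regular graphs
have been a test case for this classification from the start.
Stanley~\cite{Stanley80} asked whether the number of labeled $k$-regular
graphs is P-recursive for each~$k$, and Gessel~\cite{Gessel90} proved that it
is. He wrote the generating function as a scalar product of symmetric
functions, and showed that the scalar product preserves D-finiteness when one
argument involves only finitely many power sums~$p_j$. Chyzak, Mishna, and
Salvy~\cite{ChMiSa05} turned this theorem into algorithms, which have since
been much improved~\cite{ChMi26}.

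The restriction to finitely many power sums is what confines this theory to
labeled objects. In counting up to isomorphism, $p_j$ records the cycles of
length~$j$ of an automorphism, and all lengths occur. The
article~\cite{ChMiSa05} ends by observing that the restriction can be neither
dropped nor regarded as necessary, and asks for a finer condition. Unlabeled
regular graphs are the natural case to consider. They have been counted by
cycle index methods~\cite{Read59,RoWo83} and asymptotically~\cite{Bollobas82}.
Pak~\cite{Pak18} conjectured that they can be counted in polynomial time,
which any algebraic differential equation for their generating function would
imply, and the algorithms of Cheng and Xu~\cite{ChXu26} and of
Zhu~\cite{Zhu26} are recent progress in that direction. To our knowledge, it
was not known for any $k\ge3$ whether their number is P-recursive.

The case $k=2$ is elementary. A 2-regular graph is a union of cycles, so the
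unlabeled generating function is
\[
U_2(t)=\prod_{n\ge3}\frac1{1-t^n}.
\]
This series has a natural boundary and is therefore not D-finite, but like the
partition function it is differentially algebraic. The series for cubic
graphs,
\[
U_3(t)=1+t^4+2t^6+6t^8+21t^{10}+94t^{12}+540t^{14}+\dotsb,
\]
is divergent, so there are no singularities to examine. Moreover, almost all
cubic graphs are asymmetric, so its coefficients are asymptotic to those of
the labeled exponential generating function, which is D-finite. Our main
result (Theorem~\ref{thm:graphs}) is that \emph{for every $k\ge3$, the
generating functions of unlabeled $k$-regular graphs and of connected
unlabeled $k$-regular graphs are differentially transcendental}. This remains
true if arbitrary convergent series are allowed as coefficients.

The proof goes through a positive result, which is our answer to the question
of~\cite{ChMiSa05}. Let $K_s$ be the field of Laurent series whose
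coefficients grow at most like $C^nn!^s$. We show that a large class of scalar
products in infinitely many power sums are D-finite \emph{over~$K_s$}, for
every $s>0$ (Theorem~\ref{thm:finite}). In effect, only the power sums of
index $O(1/s)$ matter, and the others are absorbed by the coefficients. These
scalar products also split into infinitely many factors of the same kind,
which diverge at different rates. A theorem of Harris and
Sibuya~\cite{HaSi85} then shows that each rate larger than~$s$ adds one to the
least possible order of a differential equation over~$K_s$. Hence no single
equation can serve for all~$s$.

Several ingredients come from earlier work. Gaussian integrals over the power
sums were used by Getzler and Kapranov~\cite{GeKa98} for sums over unlabeled
graphs, and by Evnin and Horinouchi~\cite{EvHo24} for labeled regular graphs.
Reduction by adjunction, or integration by parts, underlies the algorithms
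of~\cite{ChMiSa05,ChMi26} in finitely many variables; see also~\cite{Evnin26}.
The study of differential equations through the scale of Gevrey series is due
to Ramis~\cite{Ramis78}. Our factorization reflects a restriction on the cycle
lengths of automorphisms of connected graphs that is also exploited
in~\cite{Zhu26}. Differential transcendence over convergent series has
previously been derived from functional equations~\cite{Klazar03,BoDiRa21},
and from the jumps of explicit Borel sums~\cite{WaZh26}. Our argument needs
neither.

Section~\ref{sec:prelim} collects the background. The general theorems are
stated in Section~\ref{sec:main}. We apply them to regular graphs in
Section~\ref{sec:graphs}, and to superpositions, plethysms, and free groups in
Section~\ref{sec:super}. Their proofs occupy Sections~\ref{sec:proof-finite}
and~\ref{sec:proof-trans}. Section~\ref{sec:concl} lists some questions that
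remain open.

\section{Symmetric Functions and Gevrey Series}\label{sec:prelim}

\subsection{Scalar product and Gaussian series}

We use symmetric functions in $r$ alphabets, written as polynomials in the
power sums $p_{a,j}$ ($1\le a\le r$, $j\ge1$); see~\cite{Macdonald95}. We call
$j$ the \emph{site} of the variable~$p_{a,j}$, and drop the index~$a$ when
$r=1$. The \emph{degree} of a monomial $p^\alpha$ is
$|\alpha|=\sum j\alpha_{a,j}$. The scalar product is the symmetric bilinear
form with $\rsc11=1$ for which the adjoint of multiplication by $p_{a,j}$ is
\[
p_{a,j}^\sadj=j\,\partial/\partial p_{a,j}.
\]
For $r=1$ this gives $\rsc{p_\lambda}{p_\mu}=\delta_{\lambda,\mu}z_\lambda$,
where $z_\lambda=\prod_j j^{n_j}n_j!$ for $\lambda=1^{n_1}2^{n_2}\dotsm$.

Given a symmetric $r\times r$ matrix $B$ and a polynomial~$P$, set
\[
\bE\,P=\rsc{\exp\Bigl(\sum_{j\ge1}\frac1{2j}\sum_{a,b}B_{ab}\,p_{a,j}p_{b,j}\Bigr)}{P}.
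\]
We extend $\bE$ coefficientwise to series in $t$ or in other auxiliary
variables. It is a formal Gaussian expectation: adjunction gives
\begin{gather}
\bE(p_{a,j}P)=\sum_bB_{ab}\,\bE(p_{b,j}^\sadj\cdot P),\label{eq:parts}\\
\bE\exp\Bigl(\sum_{a,j}c_{a,j}p_{a,j}\Bigr)
=\exp\Bigl(\sum_j\frac j2\sum_{a,b}B_{ab}\,c_{a,j}c_{b,j}\Bigr)\label{eq:wick}
\end{gather}
for indeterminates $c_{a,j}$. In particular,
$\bE(P_1P_2)=\bE(P_1)\,\bE(P_2)$ when no site occurs in both $P_1$ and~$P_2$.

\subsection{Plethysm and connected structures}

The plethysm $g[p_j]$ is obtained from $g$ by replacing each $p_{a,i}$ with
$p_{a,ij}$. With $h_n$ the complete homogeneous symmetric functions, the
plethystic exponential of $g$ is
\[
H[tg]=\sum_{n\ge0}h_n[g]\,t^n=\exp\Bigl(\sum_{j\ge1}\frac{t^j}j\,g[p_j]\Bigr).
\]
For $Z\in1+t\bC[[t]]$, and with $\mu$ the M\"obius function, we write
\[
\Log Z=\sum_{d\ge1}\frac{\mu(d)}d\log Z(t^d).
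\]
Thus $\Log Z=\sum c_nt^n$ means that $Z=\prod(1-t^n)^{-c_n}$. If $Z$ counts
unlabeled structures that are arbitrary multisets of connected ones, then
$\Log Z$ counts the connected ones~\cite{BeLaLe98}.

\subsection{Gevrey series}

For $s>0$, let $K_s$ be the set of series $\sum f_nt^n\in\bC((t))$ such that
$|f_n|\le C^{n+1}n!^s$ for some $C$ and all $n\ge0$. The intersection
$K_+=\bigcap_{s>0}K_s$ contains all convergent Laurent series. The
\emph{index} of a series $f$ is
\[
\sigma(f)=\inf\{s>0: f\in K_s\}\in[0,\infty].
\]
The following properties are classical. We include the short proof.

\begin{lem}\label{lem:gevrey}
Let $s>0$.
\begin{enumerate}
\item $K_s$ is a differential subfield of\/ $\bC((t))$.
\item If $f\in1+t\bC[[t]]$ and one of $f$, $\log f$, $f'/f$ is in $K_s$, then
all three are.
\item For an integer $d\ge1$, $f\in K_s$ if and only if $f(t^d)\in K_{s/d}$.
\item An element of\/ $\bC((t))$ that is algebraic over $K_s$ belongs to $K_s$.
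\end{enumerate}
\end{lem}

\begin{proof}
For a power series $f$, put $f^\sharp=\sum|f_n|t^n/n!^s$, so that $f\in K_s$
exactly when $f^\sharp$ converges. Since $i!\,j!\le(i+j)!$, the series
$(fg)^\sharp$ is dominated coefficientwise by $f^\sharp g^\sharp$. Hence $K_s$
is a ring, and it contains $\phi(f)$ whenever $\phi$ is a convergent power
series and $f\in K_s\cap t\bC[[t]]$. Differentiation and integration of power
series also preserve $K_s$. This gives (1) and~(2). Part~(3) follows from
$n!^d\le(dn)!\le d^{dn}n!^d$.

For~(4), let $P$ be the minimal polynomial of $y$ over $K_s$, so that
$P'(y)\ne0$. Write $y=y_0+t^Mu$, with $y_0$ a Laurent polynomial and
$u\in t\bC[[t]]$. Expand $P(y_0+t^Mu)=0$ and divide by $t^MP'(y_0)$. For $M$
large this gives a polynomial equation $u=a_0+\sum_{i\ge2}a_iu^i$ with all
$a_i\in K_s\cap t\bC[[t]]$. By induction on the coefficients, $u^\sharp$ is
dominated by the solution $v\in t\bC[[t]]$ of
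$v=a_0^\sharp+\sum_{i\ge2}a_i^\sharp v^i$, and $v$ converges by the implicit
function theorem.
\end{proof}

\subsection{Nearly D-finite series}

Let $E$ be a differential field. An element $F$ of a differential extension is
\emph{D-finite over~$E$} if its derivatives span a finite-dimensional
$E$-vector space. It is \emph{differentially transcendental over~$E$} if
$F,F',F'',\dots$ are algebraically independent over~$E$. When no field is
mentioned, $E=\bC(t)$. We write $E\langle F\rangle=E(F,F',F'',\dots)$.

\begin{defn}
A series is \emph{nearly D-finite} if it is D-finite over $K_s$ for every
$s>0$.
\end{defn}

The order of the equation is allowed to depend on~$s$. We shall use the
following theorem~\cite{HaSi85}; other proofs are in~\cite{Singer86,Sperber86}.

\begin{thm}[Harris \& Sibuya]\label{thm:HS}
Let $E$ be a differential field of characteristic~$0$, and $Y$ a non-zero
element of a differential field extension. If $Y$ and $1/Y$ are both D-finite
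over~$E$, then $Y'/Y$ is algebraic over~$E$.
\end{thm}

\section{Scalar Products in Infinitely Many Power Sums}\label{sec:main}

\subsection{A finiteness theorem}

We first describe the scalar products to which the method applies. In the
examples, the matrix $B$ encodes the edges, and the polynomial $g_j$ encodes a
cycle of $j$ vertices of an automorphism.

\begin{defn}\label{def:model}
A \emph{model} consists of an invertible symmetric complex $r\times r$
matrix~$B$, positive real numbers $w_1,\dots,w_r$, and polynomials
$g_1,g_2,\dots$ in the $p_{a,i}$, subject to the following conditions. The
variable $p_{a,i}$ is given the \emph{weight} $iw_a$, and a monomial is called
\emph{principal} if it has weight~1 and involves only variables of site~1.
\begin{enumerate}
\item[(M1)] There are numbers $\theta_1,\dots,\theta_r$ such that
$w_a+w_b=\theta_a$ whenever $B_{ab}\ne0$.
\item[(M2)] The sequence $(g_j)$ takes finitely many values. All monomials of
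$g_j$ have weight at most~1, and the sum $W$ of the principal terms of $g_j$
does not depend on~$j$.
\item[(M3)] For every real $\tau<1$, the system
\[
\partial W/\partial p_{a,1}=0\quad(\text{for }\theta_a\le\tau),\qquad
p_{a,1}=0\quad(\text{for }\theta_a>\tau)
\]
has no non-zero solution in $\bC^r$.
\end{enumerate}
\end{defn}

Given a model, put $\theta=\min_a\theta_a$ and $\sigma_0=\max(0,1/\theta-1)$,
and fix an integer $\kappa\ge1$ such that the $g_j$ involve only sites at
most~$\kappa$. A non-empty set $S$ of positive integers is \emph{stable} if
$ij\in S$ whenever $j\in S$ and $1\le i\le\kappa$. For a stable set, define
\begin{equation}\label{eq:ZS}
V_S=\sum_{j\in S}\frac{t^j}j\,g_j[p_j],\qquad Z_S(t)=\bE\exp V_S\in1+t\bC[[t]].
\end{equation}
Only variables with site in $S$ occur in $V_S$. We write $Z$ for $Z_S$ when
$S$ consists of all positive integers, and call $Z$ the series of the model.

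\begin{thm}\label{thm:finite}
For every model and every stable set $S$, the series $Z_S$ is nearly D-finite,
and $\sigma(Z_S)\le\sigma_0/\min S$.
\end{thm}

\subsection{Two criteria for differential transcendence}

The next two statements concern arbitrary series. Call $Y\in1+t\bC[[t]]$ a
\emph{factor} of $Z\in1+t\bC[[t]]$ if both $Y$ and $Z/Y$ are nearly D-finite.

\begin{thm}\label{thm:product}
Let $s>0$. If $Z$ has $N$ factors whose indices are finite, distinct, and
larger than~$s$, then $Z$ satisfies no algebraic differential equation of
order less than $N$ over~$K_s$. In particular, if the factors of $Z$ have
infinitely many different indices, then $Z$ is differentially transcendental
over~$K_+$.
\end{thm}

\begin{thm}\label{thm:connected}
If $Z\in1+t\bC[[t]]$ is nearly D-finite and $0<\sigma(Z)<\infty$, then
$\Log Z$ is differentially transcendental over~$K_+$.
\end{thm}

The series of a model comes with many factors. For $m$ coprime to $\kappa!$,
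let $S_m$ be the set of products of $m$ with a positive integer having no
prime divisor larger than~$\kappa$, and write $Z_m=Z_{S_m}$. The sets $S_m$
are stable and partition the positive integers. By the multiplicativity
of~$\bE$,
\begin{equation}\label{eq:factor}
Z=\prod_{\gcd(m,\kappa!)=1}Z_m .
\end{equation}

\begin{cor}\label{cor:model}
Suppose that in a model every $Z_m$ has non-negative coefficients and positive
index. Then $Z$ and $\Log Z$ are differentially transcendental over~$K_+$.
\end{cor}

\begin{proof}
The complement of $S_m$ is stable, and its series is $Z/Z_m$. By
Theorem~\ref{thm:finite}, $Z_m$ is therefore a factor of $Z$, with
$0<\sigma(Z_m)\le\sigma_0/m$. These indices take infinitely many values, so
Theorem~\ref{thm:product} applies. By~\eqref{eq:factor} and positivity,
$0<\sigma(Z_1)\le\sigma(Z)\le\sigma_0$, so Theorem~\ref{thm:connected} applies
too.
\end{proof}

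We postpone the proofs of Theorems~\ref{thm:finite}--\ref{thm:connected} until
after the examples.

\section{Example: Unlabeled $k$-Regular Graphs}\label{sec:graphs}

Let $D$ be a non-empty finite set of non-negative integers, with maximum~$k$.
Let $U_D(t)$ be the ordinary generating function, by number of vertices, of
isomorphism classes of simple graphs with all degrees in~$D$. Regular graphs
correspond to $D=\{k\}$.

\subsection{The generating series as a scalar product}

Let $\operatorname{fix}(\lambda)$ be the number of labeled graphs with degrees
in $D$ that are fixed by a given permutation of cycle type~$\lambda$.
Burnside's lemma gives
$U_D=\sum_\lambda\operatorname{fix}(\lambda)\,t^{|\lambda|}/z_\lambda$.

Take $r=2$ and $B=\operatorname{diag}(1,-1)$, and write $x_j=p_{1,j}$ and
$y_j=p_{2,j}$. The second alphabet serves to cancel multiple edges. Define
\[
\xi_j(X)=\sum_{i\ge1}\frac{X^ix_{ij}+X^{2i}y_{ij}}i,\qquad
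\phi_j(X)=\begin{cases}(1+X^2)^{-1/2}&\text{for odd $j$,}\\
(1+X)/(1+X^2)&\text{for even $j$,}\end{cases}
\]
and
\begin{equation}\label{eq:gj}
g_j=\sum_{d\in D}\,[X^d]\ \phi_j(X)\exp\xi_1(X).
\end{equation}
These polynomials involve only sites at most $k$.

\begin{prop}\label{prop:burnside}
For these data and any stable set $S$,
\[
Z_S=\sum_{\lambda}\operatorname{fix}(\lambda)\,\frac{t^{|\lambda|}}{z_\lambda},
\]
where $\lambda$ ranges over the partitions with all parts in $S$. In
particular, $Z=U_D$.
\end{prop}

\begin{proof}
Fix a permutation of type $\lambda$. A graph that it fixes is a union of
orbits of pairs of vertices. Attach to each cycle~$c$, of length $|c|$, a
variable $X_c$ marking the common degree of its vertices.

Consider cycles $c,c'$ of lengths $j,j'$, and put $\ell=\lcm(j,j')$ and
$M_{cc'}=X_c^{\ell/j}X_{c'}^{\ell/j'}$. If $c\ne c'$, the pairs joining $c$ to
$c'$ form $\gcd(j,j')$ orbits, each marked by $M_{cc'}$. Inside $c$ there are
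$\lfloor(j-1)/2\rfloor$ orbits marked by $X_c^2$ and, for even~$j$, one more
marked by~$X_c$. The inner orbits thus contribute $\phi_j(X_c)(1+X_c^2)^{j/2}$.
Since $M_{cc}=X_c^2$, the fixed graphs are enumerated by
\begin{equation}\label{eq:orbits}
\prod_c\phi_{|c|}(X_c)\prod_{c,c'}(1+M_{cc'})^{\gcd(|c|,|c'|)/2},
\end{equation}
where the second product runs over all ordered pairs, including $c=c'$.

The solutions of $ij=i'j'$ are $i=e\ell/j$, $i'=e\ell/j'$ with $e\ge1$, and
then $ij/(ii')=\gcd(j,j')/e$. Hence
\[
\sum_{ij=i'j'}\frac{ij}{ii'}\bigl(X_c^iX_{c'}^{i'}-X_c^{2i}X_{c'}^{2i'}\bigr)
=\gcd(j,j')\sum_{e\ge1}\frac{M_{cc'}^e-M_{cc'}^{2e}}e
=\gcd(j,j')\log(1+M_{cc'}).
\]
By~\eqref{eq:wick}, the second product in~\eqref{eq:orbits} is therefore
$\bE\exp\sum_c\xi_{|c|}(X_c)$. Extracting the monomials with all exponents in
$D$ gives $\operatorname{fix}(\lambda)=\bE\prod_cg_{|c|}[p_{|c|}]$. It remains
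to expand the exponential in~\eqref{eq:ZS}.
\end{proof}

For instance, $D=\{1\}$ gives $g_j=x_1$ for odd $j$ and $g_j=x_1+1$ for
even~$j$. Then $Z=\exp\sum_jt^{2j}/j=1/(1-t^2)$, which is the series of
unlabeled perfect matchings.

\begin{lem}\label{lem:graphmodel}
For $k\ge3$, these data with $w_1=1/k$ and $w_2=2/k$ form a model, with
$\sigma_0=k/2-1$.
\end{lem}

\begin{proof}
Condition (M1) holds with $\theta_1=2/k$ and $\theta_2=4/k$. The polynomial
$g_j$ depends only on the parity of~$j$, and $[X^d]\exp\xi_1(X)$ is
homogeneous of weight~$d/k$. So (M2) holds with $W=c_k$, where
$c_n=[X^n]\exp(x_1X+y_1X^2)$. We have
\[
\partial W/\partial x_1=c_{k-1},\qquad \partial W/\partial y_1=c_{k-2},\qquad
nc_n=x_1c_{n-1}+2y_1c_{n-2}.
\]
The systems in (M3) are among $x_1=y_1=0$, $c_{k-1}=y_1=0$, and
$c_{k-1}=c_{k-2}=0$. If $y_1=0$, then $c_{k-1}=x_1^{k-1}/(k-1)!$ vanishes only
for $x_1=0$. If $y_1\ne0$ and $c_{k-1}=c_{k-2}=0$, the recurrence run backwards
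gives $c_0=0$, whereas $c_0=1$.
\end{proof}

\subsection{The nature of the generating series}

\begin{thm}\label{thm:graphs}
Let $D$ be a finite set of degrees with maximum $k$.
\begin{enumerate}
\item If $k\le1$, then $U_D$ is rational.
\item If $k=2$, then $U_D$ is differentially algebraic and not D-finite.
\item If $k\ge3$, then $U_D$ is nearly D-finite, and both $U_D$ and the
generating function $\Log U_D$ of connected graphs are differentially
transcendental over~$K_+$.
\end{enumerate}
In particular, for $k\ge3$, neither the number of unlabeled $k$-regular graphs
on $n$ vertices nor the number of connected ones is P-recursive.
\end{thm}

\begin{proof}
The first two cases are well known. For $k\le1$ there are finitely many
connected graphs. For $k=2$ the components are cycles and possibly paths, so
$U_D$ is a rational function times the first or second power of
$\prod_{n\ge1}(1-t^n)^{-1}$. This product has a natural boundary, and it is
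differentially algebraic because its logarithmic derivative is expressed by
the Eisenstein series $E_2$.

Let $k\ge3$ and take $\kappa=k$. By Proposition~\ref{prop:burnside}, each
$Z_m$ has non-negative coefficients. Let $r_n$ be the number of labeled
$k$-regular graphs on $n$ vertices. Bender and Canfield~\cite{BeCa78} proved
that, as $n\to\infty$ with $kn$ even,
\[
r_n\sim e^{-(k^2-1)/4}\frac{(kn)!}{(kn/2)!\,2^{kn/2}\,k!^n}.
\]
Thus $r_n\ge c^nn!^{k/2}$ for some $c>0$ and all large even~$n$. The union of
$m$ disjoint copies of such a graph, on the vertex set
$\{1,\dots,n\}\times\bZ/m\bZ$, is fixed by the shift of the second coordinate,
which has $n$ cycles of length~$m$. Consequently
\[
[t^{mn}]Z_m\ge\frac{r_n}{m^nn!}\ge(c/m)^n\,n!^{k/2-1},
\]
and $\sigma(Z_m)\ge(k/2-1)/m>0$. We conclude by Lemma~\ref{lem:graphmodel},
Theorem~\ref{thm:finite}, and Corollary~\ref{cor:model}.
\end{proof}

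The upper bound in Theorem~\ref{thm:finite} shows that
$\sigma(Z_m)=(k-2)/(2m)$ exactly. Theorem~\ref{thm:product} then gives a
quantitative statement: the order of any algebraic differential equation for
$U_D$ over $K_s$ is at least the number of positive integers $m<(k-2)/(2s)$
that are coprime to~$k!$.

\subsection{Generalization}

Part~(3) of Theorem~\ref{thm:graphs} holds for the usual variants, with the
following changes in the proof.

To allow \emph{multiple edges}, omit the alphabet $y$, which turns
$1+M_{cc'}$ into $(1-M_{cc'})^{-1}$. Take $\phi_j=(1-X^2)^{1/2}$ for odd $j$
and $\phi_j=1+X$ for even~$j$. Then $W=x_1^k/k!$. To allow \emph{loops}, each
adding $e\in\{1,2\}$ to the degree, multiply $\phi_j$ by $1+X^e$, or by
$(1-X^e)^{-1}$ if loops can be repeated. The lower bound on $Z_m$ is
unaffected. With multiple edges and repeated loops of degree~1, the objects
are the symmetric non-negative integer matrices with line sums in~$D$, up to
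simultaneous permutation of rows and columns. For $D=\{k\}$, their labeled
versions correspond to the $k$-uniform tableaux of~\cite{ChMiSa05}.

For \emph{$0$--$1$ matrices with all line sums equal to $k\ge3$}, up to
independent permutations of rows and columns, use four alphabets $x,y,x',y'$.
Let $B$ pair $x$ with $x'$ with coefficient~$1$, and $y$ with $y'$ with
coefficient~$-1$. Take $g_j=[X^k](\exp\xi_1+\exp\xi'_1)$, with the same weights
as before. The proof of Proposition~\ref{prop:burnside} now produces only the
orbits joining a cycle of rows to a cycle of columns, so $Z$ counts the
matrices by total number of lines. Condition (M3) is checked separately on
$x,y$ and on $x',y'$. There are asymptotically
$e^{-(k-1)^2/2}(kn)!/k!^{2n}$ labeled $n\times n$ matrices of this
kind~\cite{BeBeKo72}, and taking $m$ disjoint copies again gives
$\sigma(Z_m)\ge(k/2-1)/m$.

\section{Example: Superpositions and Plethysms}\label{sec:super}

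\subsection{Scalar products of two plethystic exponentials}

A \emph{cycle index polynomial} is a non-empty finite sum of cycle indices of
permutation groups acting on non-empty finite sets. It has non-negative
coefficients in the power sums and integer coefficients in the Schur basis. If
its degree is~$a$, its coefficient of $p_1^a/a!$ is a positive integer. For
two such polynomials, consider
\[
Z_{f,g}(t)=\rsc{H[tf]}{H[tg]}=\sum_{m,n}\rsc{h_m[f]}{h_n[g]}t^{m+n}.
\]
These are the numbers given by the superposition theorem of Redfield and
Read~\cite{Read59}. They count unlabeled bipartite multigraphs in which the
edges at each vertex carry a structure described by $f$ on one side and by $g$
on the other. Both arguments of the scalar product are D-finite in Gessel's
sense, and both involve infinitely many power sums. The case $f=g=p_1$ is, up
to a change of variable, the example of a D-finite scalar product given at the
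end of~\cite{ChMiSa05}. The next theorem shows that all D-finite examples in
this family are of that simple kind.

\begin{thm}\label{thm:super}
Let $f$ and $g$ be cycle index polynomials of degrees $a\le b$.
\begin{enumerate}
\item If $a=1$, then $Z_{f,g}$ is rational.
\item If $a=b=2$, then $Z_{f,g}$ is convergent and not D-finite.
\item In all other cases, $Z_{f,g}$ is nearly D-finite, and both $Z_{f,g}$ and
$\Log Z_{f,g}$ are differentially transcendental over~$K_+$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Here $f=cp_1$ for a positive integer $c$, and taking the scalar product
with $H[tf]$ amounts to substituting $ct^j$ for $p_j$. This substitution turns
$g$ into a polynomial $\sum\gamma_nt^n$ with integer coefficients, and
$Z_{f,g}=\prod_n(1-t^{n+1})^{-\gamma_n}$.

For the other cases, use two alphabets $x,y$ and
$B=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, so that
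$\bE\bigl(F(x)G(y)\bigr)=\rsc FG$. With $g_j=f(x)+g(y)$ for all~$j$, we have
$Z=Z_{f,g}$.

(2) Write $f=(\alpha p_1^2+\beta p_2)/2+\gamma p_1$. Then
\[
\log H[tf]=\sum_{j\ge1}\frac1j\Bigl(\frac{\alpha t^j}2p_j^2+u_jp_j\Bigr),
\]
where $u_j=\gamma t^j$ for odd $j$ and $u_j=\gamma t^j+\beta t^{j/2}$ for
even~$j$. Define $\bar\alpha$ and $\bar u_j$ in the same way from~$g$. The
sites are now independent, and the Gaussian expectation at each site gives
\[
Z=\prod_{j\ge1}\Delta_j^{-1/2}
\exp\frac{2u_j\bar u_j+t^j(\alpha\bar u_j^2+\bar\alpha u_j^2)}{2j\Delta_j},
\qquad\Delta_j=1-\alpha\bar\alpha t^{2j}.
\]
So $Z$ converges, and $Z'/Z$ is meromorphic in the unit disk. If
$\alpha\bar\alpha>1$, then $Z'/Z$ has residue $-1/2$ at each of the points
$(\alpha\bar\alpha)^{-1/(2j)}$. Thus $Z$ has infinitely many singularities and
is not D-finite. Otherwise $\alpha\bar\alpha=1$. Then $Z$ is analytic in the
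unit disk and has integer coefficients. It is not rational, because
$Z\ge\prod_j(1-t^{2j})^{-1/2}$ for $0<t<1$, and this product grows faster than
any power of $1/(1-t)$. By the P\'olya--Carlson theorem~\cite{Carlson21}, the
unit circle is a natural boundary, so again $Z$ is not D-finite.

(3) Take $w_1=1/a$ and $w_2=1/b$. Then $\theta_1=\theta_2=1/a+1/b<1$, and
$W=cx_1^a+\bar cy_1^b$ with $c,\bar c>0$ and $a,b\ge2$. Hence we have a model.
The expectation of every monomial is non-negative, so $Z_m$ dominates
$\bE\exp\bigl(t^m(cx_m^a+\bar cy_m^b)/m\bigr)$ coefficientwise. In the latter
series, the coefficient of $t^{m(a+b)n}$ is
\[
\Bigl(\frac cm\Bigr)^{bn}\Bigl(\frac{\bar c}m\Bigr)^{an}m^{abn}\,
\frac{(abn)!}{(an)!\,(bn)!}.
\]
As $ab>a+b$, we get $\sigma(Z_m)>0$. Now apply Theorem~\ref{thm:finite} and
Corollary~\ref{cor:model}.
\end{proof}

The choice $f=h_a$, $g=h_b$ counts non-negative integer matrices with row
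sums~$a$ and column sums~$b$, up to permutations of rows and columns. The
choice $f=h_2$, with $g$ the cycle index of the cyclic group generated by a
$k$-cycle, counts disjoint unions of unrooted $k$-regular maps on oriented
surfaces of any genus. In such examples $Z_{f,g}=F(t^d)$ for some $d>1$. By
Lemma~\ref{lem:gevrey}(3), differential transcendence over $K_+$ passes from
$F(t^d)$ to~$F$.

\subsection{Constituents of $h_n[h_k]$}

Let $b_n=\rsc{\sum_\lambda s_\lambda}{h_n[h_k]}$ be the number of Schur
functions in $h_n[h_k]$, counted with multiplicity.

\begin{prop}
For $k\ge3$, the series $\sum b_nt^n$ is differentially transcendental
over~$K_+$.
\end{prop}

\begin{proof}
We have $\sum_\lambda s_\lambda=
\exp\bigl(\sum_jp_j^2/(2j)+\sum_{j\text{ odd}}p_j/j\bigr)$; see
\cite{Macdonald95}. The adjoint of multiplication by $\exp(p_j/j)$ is the
substitution of $p_j+1$ for~$p_j$. So the series is that of the model with
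$r=1$, $B=(1)$, and $w_1=1/k$, in which $g_j$ is obtained from $h_k$ by
replacing $p_i$ with $p_i+1$ whenever $ij$ is odd. Here $W=p_1^k/k!$. As
above, $Z_m$ dominates $\bE\exp\bigl(t^mp_m^k/(m\,k!)\bigr)$. For even~$n$,
the coefficient of $t^{mn}$ in that series is
$m^{kn/2}(kn-1)!!/\bigl((m\,k!)^nn!\bigr)$, so Corollary~\ref{cor:model}
applies.
\end{proof}

\subsection{Subgroups of free groups}

The two criteria can also be used without Theorem~\ref{thm:finite}. By
Burnside's lemma, the $r$-tuples of permutations up to simultaneous
conjugation have generating function
\[
Z=\sum_\lambda z_\lambda^{r-1}t^{|\lambda|}=\prod_{m\ge1}Y_m,\qquad
Y_m=\sum_{n\ge0}(m^nn!)^{r-1}t^{mn}.
\]
The series $\Log Z$ counts the transitive tuples, or equivalently the
conjugacy classes of subgroups of each finite index in the free group of
rank~$r$. (See~\cite{BoCiKo17} for a related subgroup-counting series that is
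shown not to be D-finite.)

\begin{prop}
For $r\ge2$, these series $Z$ and $\Log Z$ are differentially transcendental
over~$K_+$.
\end{prop}

\begin{proof}
Each $Y_m$ is D-finite, with index $(r-1)/m$. If $\lambda$ is a partition of
$n$ with all parts at least $M$, then $z_\lambda\le n^{n/M}$. Hence any
product of distinct $Y_m$ with $m\ge M$, finite or infinite, lies in
$K_{(r-1)/M}$. It follows that every subproduct of $Z$ is nearly D-finite, and
that $\sigma(Z)=r-1$. Apply Theorems~\ref{thm:product} and~\ref{thm:connected}.
\end{proof}

\section{Proof of the Finiteness Theorem}\label{sec:proof-finite}

\subsection{Sketch of the proof}

Fix a model, a stable set $S$, and $s>0$. Throughout this section $V=V_S$, and
all variables have their site in~$S$. For a Laurent series $P$ in $t$ whose
coefficients are polynomials in these variables, put
\[
I(P)=\bE(Pe^V)\in\bC((t)).
\]
All derivatives of $Z_S=I(1)$ have this form. Applying~\eqref{eq:parts} to
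$Pe^V$ gives
\begin{equation}\label{eq:relation}
I(p_{a,j}P)=\sum_bB_{ab}\,
I\bigl((p_{b,j}^\sadj\cdot V)\,P+p_{b,j}^\sadj\cdot P\bigr).
\end{equation}
We use these relations as rewriting rules, to bring every $P$ into the span of
finitely many monomials.

Each relation can be read in two ways. For regular multigraphs, for instance,
it involves both $x_j$ and $t^jx_j^{k-1}$. If we always eliminate $x_j$, every
monomial reduces to~1, but the differentiations produce large factorials. If
we always eliminate $x_j^{k-1}$, infinitely many monomials survive. We
therefore eliminate $x_j^{k-1}$ at the sites $j=O(1/s)$, and $x_j$ at all the
others. The difficulty is that site $j$ is coupled to the sites
$2j,\dots,\kappa j$, so the two kinds of rules interact. In
Section~\ref{sec:order} we define an order function adapted to this coupling.
In Section~\ref{sec:rules} we show that every rule increases the order, and
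that every differentiation increases it by at least $1/s$. The latter fact
gives the exponent $s$ in the estimate of Section~\ref{sec:count}.

\subsection{An order function}\label{sec:order}

Choose a real number $A\ge1/s$ such that $\theta_a(A+j)\ne A$ for all $a$ and
all integers $j\ge1$. Only countably many values are excluded, so $A$ can be
taken arbitrarily close to~$1/s$. Next choose an integer $J\ge1$ with
$\theta(A+J)>A$, and set
\[
R_j=A+\min(j,J).
\]
The \emph{order} $\omega$ of a monomial in $t^{\pm1}$, the $p_{a,j}$, and the
$p_{a,j}^\sadj$ is defined additively from
\[
\omega(t)=1,\qquad\omega(p_{a,j})=-w_aR_j,\qquad\omega(p_{a,j}^\sadj)=w_aR_j.
\]
Note that $\omega(t^np^\alpha)\le n$.

\begin{lem}\label{lem:order}
Let $p^\alpha$ be a monomial of $g_j$, and let $\omega_0$ be the order of the
corresponding monomial $t^jp^\alpha[p_j]$ of~$V$. Then
$\omega_0\ge-A+\max(0,j-J)$. If $p^\alpha$ is not principal, then
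$\omega_0>-A$.
\end{lem}

\begin{proof}
Let $u=\sum iw_a\alpha_{a,i}$ be the weight of $p^\alpha$, and let
$u_0=\sum w_a\alpha_{a,i}$. Then $u_0\le u\le1$, and $u_0=1$ only if
$p^\alpha$ is principal. Since $R_{ij}\le A+i\min(j,J)$,
\[
\omega_0=j-\sum_{a,i}\alpha_{a,i}w_aR_{ij}\ge j-u_0A-u\min(j,J)
\ge-u_0A+\max(0,j-J).\qedhere
\]
\end{proof}

Call the variable $p_{a,j}$ \emph{active} if $\theta_aR_j<A$, and
\emph{passive} if $\theta_aR_j>A$. By the choice of $A$, every variable is one
or the other. By the choice of $J$, active variables have $j<J$, so there are
finitely many of them.

\subsection{The rewriting rules}\label{sec:rules}

We abbreviate a pair $(a,j)$ by a single letter $v$ or~$u$. A \emph{term} is
an operator $c\,t^np^\alpha$ or $c\,t^np^\alpha p_u^\sadj$, with $c\in\bC$ and
$n\in\bZ$. Those of the second form are \emph{differential terms}.

\begin{prop}\label{prop:rules}
There are constants $\varepsilon>0$ and $C\ge1$ and, for each variable $p_v$,
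an integer $N_v\ge1$ and a finite sum of terms $T_v$, such that
\[
I(p_v^{N_v}P)=I(T_v\cdot P)\qquad\text{for all $P$,}
\]
and $N_v=1$ if $p_v$ is passive. Moreover, if the \emph{gain} of a term of
$T_v$ is defined as its order minus $\omega(p_v^{N_v})$, then:
\begin{enumerate}
\item[(R1)] the absolute values of the coefficients of $T_v$ sum to at
most~$C$;
\item[(R2)] every term has gain at least $\varepsilon$, and its degree
$|\alpha|$ is at most $C$ times its gain;
\item[(R3)] every differential term has gain at least $A$.
\end{enumerate}
\end{prop}

\begin{proof}
By the definition of $V$,
\begin{equation}\label{eq:dV}
p_{b,j}^\sadj\cdot V=\sum_{\substack{i\ell=j\\ i\le\kappa,\ \ell\in S}}
i\,t^\ell\,\frac{\partial g_\ell}{\partial p_{b,i}}[p_\ell].
\end{equation}
This is a polynomial. By (M2), the sum of the absolute values of its
coefficients is bounded independently of~$j$.

\smallskip\noindent\emph{Passive variables.}
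Let $v=(a,j)$ be passive. In view of~\eqref{eq:relation}, we take $N_v=1$ and
\[
T_v=\sum_bB_{ab}\bigl((p_{b,j}^\sadj\cdot V)+p_{b,j}^\sadj\bigr).
\]
Then (R1) holds. By (M1), the differential terms have gain
$(w_a+w_b)R_j=\theta_aR_j>A$, and their degree is~0. Any other term comes from
a monomial of $t^\ell g_\ell[p_\ell]$, of order $\omega_0$ say, and its gain is
$\gamma=\omega_0+\theta_aR_j$. Lemma~\ref{lem:order} gives
\[
\gamma\ge\theta_aR_j-A>0\qquad\text{and}\qquad\gamma\ge\ell-J.
\]
The numbers $\theta_aR_j$ take finitely many values, so the first inequality
bounds $\gamma$ below by some $\varepsilon>0$ independent of~$v$. The second
then gives $\ell\le(1+J/\varepsilon)\gamma$. The degree of the term is
$O(\ell)$ by~\eqref{eq:dV}, so (R2) holds with constants independent of~$v$.

\smallskip\noindent\emph{Active variables.}
There are finitely many of these. It therefore suffices to construct rules in
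which all gains are positive and (R3) holds, and then to adjust $\varepsilon$
and~$C$.

Let $Q=B^{-1}$. With $\Omega=\operatorname{diag}(w_a)$ and
$\Theta=\operatorname{diag}(\theta_a)$, condition (M1) reads
$B\Omega=(\Theta-\Omega)B$. Hence $\Omega Q=Q(\Theta-\Omega)$. Since $Q$ is
symmetric, $Q_{bc}\ne0$ implies $w_b+w_c=\theta_b$.

Fix a site $j$ that has an active variable, so that $R_j=A+j$. For each $b$
such that $p_{b,j}$ is active, let
$W_b=(\partial W/\partial p_{b,1})[p_j]$. All monomials of $W_b$ have the
same order,
\[
\omega(W_b)=-(1-w_b)R_j=w_bR_j-A-j.
\]
Write $p_{b,j}^\sadj\cdot V=t^jW_b+L_b$. The principal monomials of $g_\ell$
involve only the site $\ell$ after plethysm, so $L_b$ comes from non-principal
monomials only. Multiplying the relations~\eqref{eq:relation} by $Q$ gives
$I(W_bP)=I(T'_b\cdot P)$ for all~$P$, where
\[
T'_b=t^{-j}\Bigl(\sum_cQ_{bc}\,p_{c,j}-L_b-p_{b,j}^\sadj\Bigr).
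\]
We compare the orders of the terms of $T'_b$ with $\omega(W_b)$. For
$t^{-j}p_{c,j}$ the excess is $A-\theta_bR_j$, which is positive because
$p_{b,j}$ is active. For the terms of $t^{-j}L_b$ it is positive by the last
assertion of Lemma~\ref{lem:order}. For the differential term it is
exactly~$A$.

Now apply (M3) with $\tau=A/R_j<1$. The polynomials $W_b$ (for $p_{b,j}$
active) and $p_{b,j}$ (for $p_{b,j}$ passive) have no common zero other than
the origin. By the Nullstellensatz, for each active $v=(a,j)$ there is an
identity
\[
p_v^{N_v}=\sum_{b\text{ active}}W_b\,q_b+\sum_{b\text{ passive}}p_{b,j}\,q_b
\]
with $q_b\in\bC[p_{1,j},\dots,p_{r,j}]$. Taking homogeneous components, we may
assume that each product on the right is homogeneous of order
$\omega(p_v^{N_v})$. Define the operator
\[
T_v=\sum_{b\text{ active}}T'_b\,q_b+\sum_{b\text{ passive}}T_{(b,j)}\,q_b.
\]
Then $I(p_v^{N_v}P)=I(T_v\cdot P)$. We write $T_v$ as a sum of terms by means
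of $p_u^\sadj q=q\,p_u^\sadj+(p_u^\sadj\cdot q)$, which preserves orders. The
gains of the resulting terms are the excesses just computed for $T'_b$ and the
gains of the passive rules. They are positive, and at least $A$ for
differential terms.
\end{proof}

\subsection{Convergence of the reduction}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\cB$ be the set of exponents $\beta$ with $\beta_v<N_v$ for all~$v$. It
is finite, since $N_v=1$ for all passive variables. Call a monomial
$t^np^\alpha$ \emph{reduced} if $\alpha\in\cB$.

For each monomial that is not reduced, choose $v$ with $\alpha_v\ge N_v$, and
write the monomial as $p_v^{N_v}P$. Replacing it by $T_v\cdot P$ does not
change the value of~$I$. Each term of $T_v$ that does not annihilate $P$
defines a \emph{step} to a new monomial, with a scalar \emph{multiplier}. The
multiplier is the coefficient of the term, multiplied in the case of a
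differential term by a positive integer not exceeding~$|\alpha|$. A step
increases the order by the gain of the term, and it increases the degree by at
most $C$ times this gain.

Fix $d\ge0$ and write $(t\partial_t)^de^V=P_de^V$, so that
$(t\partial_t)^dZ_S=I(P_d)$. The series $P_d$ is a finite sum of products of
at most $d$ series of the form $(t\partial_t)^eV$. Put $c=d(A+J)$. By (M2) and
Lemma~\ref{lem:order}, and after enlarging~$C$, every monomial $t^np^\alpha$
of $P_d$ satisfies
\begin{equation}\label{eq:start}
|\alpha|\le Cn,\qquad\omega(t^np^\alpha)\ge n-c.
\end{equation}
Also, the sum of the absolute values of the coefficients of $[t^n]P_d$ is
bounded by a polynomial in~$n$.

A \emph{path} is a finite sequence of steps, possibly empty, from a monomial
of $P_d$ to a reduced monomial. Its \emph{value} is the coefficient of the
initial monomial in $P_d$ times the product of the multipliers. Consider a
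path from $t^np^\alpha$ to $t^Np^\beta$, with total gain~$G$, and put $M=N+c$.
The final order is at most~$N$, so~\eqref{eq:start} gives $n+G\le M$. In
particular $N\ge-c$ and $n\le M$. By (R2) and (R3):
\begin{itemize}
\item the path has at most $M/\varepsilon$ steps;
\item all monomials on the path have degree at most $C(n+G)\le CM$;
\item at most $M/A$ of its steps use a differential term.
\end{itemize}
So finitely many paths end at $t^Np^\beta$. Let $f_{\beta,N}$ be the sum of
their values. By (R1),
\[
|f_{\beta,N}|\le\pi(M)\,C^{M/\varepsilon}\,(1+CM)^{M/A}
\]
for some polynomial $\pi$. For $N\ge0$, Stirling's formula bounds the right
side by $C_1^{N+1}N!^{1/A}$, where $C_1$ does not depend on~$N$. Hence
$f_\beta=\sum_Nf_{\beta,N}t^N$ belongs to $K_{1/A}\subseteq K_s$.

We claim that
\begin{equation}\label{eq:span}
(t\partial_t)^dZ_S=\sum_{\beta\in\cB}f_\beta\,I(p^\beta).
\end{equation}
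Fix an integer $L$, and rewrite $P_d$ until every monomial is reduced or has
order at least~$L$. This takes finitely many operations: by~\eqref{eq:start},
finitely many monomials of $P_d$ have order less than~$L$, and each step gains
at least~$\varepsilon$. A monomial of order at least $L$ is divisible by
$t^L$, and so is its image under~$I$. The same is true of the endpoint of any
path through it. Thus~\eqref{eq:span} holds modulo~$t^L$, and $L$ is arbitrary.

The set $\cB$ does not depend on $d$. By~\eqref{eq:span}, all derivatives of
$Z_S$ lie in a $K_s$-vector space of dimension at most $|\cB|$, so $Z_S$ is
D-finite over~$K_s$.

Finally, let $m=\min S$ and suppose that $s>\sigma_0/m$. Then
$\theta(1/s+m)>1/s$, so we can choose $A$ with $\theta(A+m)>A$. All variables
with site in $S$ are then passive, and $\cB=\{0\}$. Equation~\eqref{eq:span}
with $d=1$ shows that $Z_S'/Z_S\in K_s$, and $Z_S\in K_s$ by
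Lemma~\ref{lem:gevrey}(2). Therefore $\sigma(Z_S)\le\sigma_0/m$.
\end{proof}

\section{Proof of the Transcendence Criteria}\label{sec:proof-trans}

\subsection{Transcendence degree along the Gevrey scale}

For $F\in\bC((t))$, let $\td_F(s)$ be the transcendence degree of
$K_s\langle F\rangle$ over~$K_s$. It is a non-increasing function of~$s$. If
$F$ satisfies a non-trivial algebraic differential equation of order $\rho$
over $K_s$, then $\td_F(s)\le\rho$. Both criteria are proved by finding many
places where this function drops.

\begin{lem}\label{lem:drop}
Let $Y\in1+t\bC[[t]]$ and $0<s<\sigma(Y)<s'$. If\/ $\td_F(s)$ is finite and
$Y'/Y$ is algebraic over $K_s\langle F\rangle$, then $\td_F(s')<\td_F(s)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gevrey}(2), the series $u=Y'/Y$ belongs to $K_{s'}$ and not
to~$K_s$. By Lemma~\ref{lem:gevrey}(4), it is transcendental over~$K_s$. The
field $K_s\langle F\rangle(u)$ has transcendence degree $\td_F(s)$ over $K_s$,
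hence $\td_F(s)-1$ over $K_s(u)$. So any $\td_F(s)$ derivatives of $F$ are
algebraically dependent over $K_s(u)$, which is a subfield of~$K_{s'}$.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $Y$ be a factor of $Z$, let $s'>0$ be arbitrary, and put
$E=K_{s'}\langle Z\rangle$. Both $Y$ and $Z/Y$ are D-finite over~$E$. Since
$Z$ is a non-zero element of~$E$, the series $1/Y=Z^{-1}(Z/Y)$ is also
D-finite over~$E$. By Theorem~\ref{thm:HS}, $Y'/Y$ is algebraic over~$E$.

Now let $Y_1,\dots,Y_N$ be the given factors, in order of increasing index,
and choose
\[
s=s_0<\sigma(Y_1)<s_1<\sigma(Y_2)<\dots<\sigma(Y_N)<s_N.
\]
If $\td_Z(s)$ is finite, Lemma~\ref{lem:drop} gives
$\td_Z(s_0)>\td_Z(s_1)>\dots>\td_Z(s_N)\ge0$. So $\td_Z(s)\ge N$ in any case,
which proves the first assertion. An equation over $K_+$ is an equation over
every $K_s$, and the second assertion follows by letting $s$ tend to~0.
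\end{proof}

\subsection{Connected structures}

The series $\Log Z$ is a combination of logarithms with coefficients of both
signs, so cancellations between them have to be excluded. We use the following
consequence of Theorem~\ref{thm:HS}.

\begin{lem}\label{lem:residue}
Let $E$ be a differential subfield of\/ $\bC((t))$ containing\/~$\bC$. Let
$Y_1,\dots,Y_n$ be non-zero series that are D-finite over~$E$, and let
$c_1,\dots,c_n$ be rational numbers with $\sum c_iY_i'/Y_i\in E$. Suppose that
$Y_q$ satisfies a homogeneous linear equation of order $N$ over~$E$, and that
$\sum c_i\nu_i=0$ has no solution in non-negative integers with $0<\nu_q<N$.
Then $Y_q'/Y_q$ is algebraic over~$E$.
\end{lem}

\begin{proof}
Take a non-zero linear differential operator over $E$ that annihilates all
the~$Y_i$, and a Picard--Vessiot field for it over $\bC((t))$. Inside this
field, let $R$ be the $E$-algebra generated by a basis of solutions, their
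derivatives, and the inverse of their Wronskian. It contains the~$Y_i$. The
constants of its fraction field are $\bC$, so $R$ is a Picard--Vessiot ring
over~$E$ \cite[Prop.~1.22]{PuSi03}. Thus $R$ has no differential ideal other
than $0$ and~$R$, and all its elements are D-finite over~$E$
\cite[Cor.~1.38]{PuSi03}. By Theorem~\ref{thm:HS}, it suffices to show that
$Y_q$ is invertible in~$R$.

Suppose that $Y_q$ lies in a maximal ideal $\mathfrak m$. The Taylor map
\[
\Phi:R\to(R/\mathfrak m)[[z]],\qquad
\Phi(y)=\sum_{i\ge0}\bigl(y^{(i)}\bmod\mathfrak m\bigr)\frac{z^i}{i!},
\]
is a ring homomorphism that commutes with differentiation. Its kernel is a
proper differential ideal, hence zero. Let $\nu_i\ge0$ be the valuation of
$\Phi(Y_i)$ in~$z$. We have $\nu_q>0$. We also have $\nu_q<N$, because
$\Phi(Y_q)$ is a non-zero solution of a monic linear equation of order $N$
with power series coefficients. Finally,
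$\sum c_i\Phi(Y_i)'/\Phi(Y_i)$ belongs to $\Phi(E)$, so it is a power series.
Its residue $\sum c_i\nu_i$ is therefore zero, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Write $\sigma=\sigma(Z)$, $F=\Log Z$, and $Y_d=Z(t^d)$. By
Lemma~\ref{lem:gevrey}(3), $Y_d$ is nearly D-finite and has index $\sigma/d$.
Let $N$ be the order of a homogeneous linear equation for $Z$ over
$K_{2\sigma/3}$. Take a prime $q\ge N$, and set $s=2\sigma/(3q)$ and
$E=K_s\langle F\rangle$. Then $Y_q$ satisfies a homogeneous linear equation of
order $N$ over~$K_s$.

Since $\log Z\in K_{4\sigma/3}$, there is $C\ge1$ such that, for all $n\ge1$,
\[
\Bigl|[t^n]\sum_{d\ge2q}\frac{\mu(d)}d\log Y_d\Bigr|
\le\sum_{d\mid n,\ d\ge2q}C^{n/d}\,(n/d)!^{4\sigma/3}\le n\,C^nn!^{s}.
\]
Here we used $(n/d)!\le n!^{1/d}$. So this tail of $F$ belongs to $K_s$.
Subtracting it from $F$ and differentiating gives
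\[
\sum_{d<2q}\frac{\mu(d)}d\,\frac{Y_d'}{Y_d}\in E.
\]
The only $d<2q$ divisible by $q$ is $q$ itself. Therefore an integer solution
of $\sum_{d<2q}\mu(d)\nu_d/d=0$ has $\nu_q$ divisible by~$q$, which rules out
$0<\nu_q<N$. By Lemma~\ref{lem:residue}, $Y_q'/Y_q$ is algebraic over~$E$.

Suppose that $F$ satisfies an algebraic differential equation over $K_+$, so
that $\td_F$ is bounded. Since $\sigma(Y_q)=\sigma/q$, Lemma~\ref{lem:drop}
gives
\[
\td_F\Bigl(\frac{2\sigma}q\Bigr)<\td_F\Bigl(\frac{2\sigma}{3q}\Bigr)
\qquad\text{for every prime $q\ge N$.}
\]
Thus $\td_F$ drops on infinitely many disjoint intervals. This is impossible
for a bounded monotone function with integer values.
\end{proof}

\section{Conclusions and Directions for Future Work}\label{sec:concl}

\subsection{Orders of the equations}

In the proof of Theorem~\ref{thm:finite} there are $O(1/s)$ active variables,
and the exponents $N_v$ come from a finite list of ideals. For regular graphs
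of a fixed degree $k\ge3$, this gives a linear equation over $K_s$ of order
$\exp O(1/s)$ as $s\to0$. Theorem~\ref{thm:product} gives a lower bound
proportional to $1/s$ for all equations, linear or not. We do not know the
true growth of the minimal order in either case.

\subsection{Sums with signs}

Theorem~\ref{thm:finite} requires no positivity. In the proofs of differential
transcendence we used positivity only to bound indices from below. If every
model with $\theta<1$ satisfies $\sigma(Z_m)=\sigma_0/m$, which we expect but
have not proved, then Theorem~\ref{thm:super}(3) extends to all Schur-positive
$f$ and~$g$ without constant term.

\subsection{Complexity of counting}

Theorem~\ref{thm:graphs} shows that Pak's conjecture on polynomial-time
counting~\cite{Pak18} cannot be proved, for any $k\ge3$, by finding a
differential equation for the ordinary generating function. It does not decide
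the conjecture itself.

\end{document}
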